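\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\new}[1]{\textit{#1}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\GenJF}{\mathsf{GenJF}}
\newcommand{\NEnd}{\mathsf{NEnd}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\vdim}{\underline{\dim}}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\An}{\overrightarrow{A}_n}
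\newcommand{\iguess}{\mathsf{guess}}
\newcommand{\isub}{\mathsf{sub}}
\newcommand{\itest}{\mathsf{test}}
\newcommand{\idrop}{\mathsf{drop}}
\newcommand{\icopy}{\mathsf{copy}}

\title[Jordan recoverability: criteria and complexity]{Jordan recoverability of arbitrary subcategories of modules: criteria and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subcategory of quiver representations is Jordan recoverable if its objects are determined by the Jordan forms of their generic nilpotent endomorphisms. We show that recognizing such subcategories is coNP-complete, already for linearly oriented quivers of type $A$, and that the smallest objects which fail to be recovered can have exponential dimension. On the positive side, over any finite-dimensional algebra we express the generic Jordan form as an explicit piecewise linear function of the multiplicities, which gives an exact criterion. For any acyclic quiver, we show that canonical Jordan recoverability is equivalent to an identity involving the Tits form. This attaches a Robinson--Schensted--Knuth type bijection to each face of the polytope of positive roots that avoids the origin, in every simply laced Dynkin type.
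\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathcal{Q}=(Q,I)$ be a finite quiver with an admissible ideal, and let $X$ be a finite-dimensional representation of $\mathcal{Q}$ over an algebraically closed field $\KK$. A nilpotent endomorphism of $X$ has a Jordan type at each vertex. A.~Garver, R.~Patrias and H.~Thomas \cite{GPT23} showed that these types are constant on a dense open set of nilpotent endomorphisms. They form a tuple of partitions $\GenJF(X)$, the \new{generic Jordan form data} of $X$. The Robinson--Schensted--Knuth (RSK) and Hillman--Grassl correspondences are restrictions of $\GenJF$ to suitable subcategories in type $A$.

All our subcategories are full and closed under direct sums and summands. A subcategory is \new{Jordan recoverable} if $\GenJF$ distinguishes its isomorphism classes. The following question was put forward by B.~Dequêne \cite{Deq22}.
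\begin{center}
\textbf{Which subcategories of $\rep(\mathcal{Q})$ are Jordan recoverable?}
\end{center}
He answered it when $\mathcal{Q}$ is gentle and the subcategory is generated by the indecomposables supported at a given vertex. For general subcategories it has remained open even for the quiver $\An=(1\to2\to\cdots\to n)$, whose indecomposables correspond to the intervals of $\{1,\dots,n\}$. A conjectural answer in type $A$ is proposed in \cite{Deq23} and recalled in \cite{Deq24}.

Two observations are immediate. If the dimension vectors of the indecomposables in a subcategory are linearly independent, then it is Jordan recoverable. If, in type $A$, some interval is a disjoint union of intervals of the subcategory in two different ways, then it is not. Let us see that there are other obstructions.

\begin{example}\label{ex:A4}
Take $n=4$ and the intervals $[1,2]$, $[2,3]$, $[3,4]$, $[1,3]$ and $[2,4]$. No interval is a disjoint union of these in two ways. However, by Theorem \ref{GK} below, both
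\[X_{[1,3]}\oplus X_{[2,4]}\qquad\text{and}\qquad X_{[1,2]}\oplus X_{[2,3]}\oplus X_{[3,4]}\]
have generic Jordan form data $((1),(2),(2),(1))$.
\end{example}

More is known about a stronger property. A subcategory is \new{canonically Jordan recoverable} if each of its objects $X$ is the generic representation among those having a nilpotent endomorphism of type $\GenJF(X)$. Apart from the gentle case treated in \cite{Deq22}, the main results are the following.

\begin{theorem}[\cite{GPT23,Deq23}]\label{known}\leavevmode
\begin{itemize}
\item[$(i)$] If $Q$ is Dynkin and $m$ is a minuscule vertex, then the indecomposables supported at $m$ generate a canonically Jordan recoverable subcategory.
\item[$(ii)$] In type $A$, a subcategory is canonically Jordan recoverable if and only if no two of its intervals are adjacent.
\end{itemize}
\end{theorem}

The maximal subcategories in $(ii)$ were later described through tilting theory by Dequêne and S.~Roy \cite{DR25}. In view of these results, one would expect a similarly simple description of the Jordan recoverable subcategories, at least in type $A$. Our main theorem shows that the problem is of a different nature.

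\begin{theorem}\label{main}
The following problem is $\mathrm{coNP}$-complete: given a set of intervals of $\{1,\dots,n\}$, decide whether the corresponding indecomposables generate a Jordan recoverable subcategory of $\rep(\An)$. It remains so when their dimension vectors satisfy only one linear relation, up to scalars.

Moreover, there is a constant $c>0$ such that, for all large $n$, the category $\rep(\An)$ has a subcategory which is not Jordan recoverable, although $\GenJF$ distinguishes all its objects of total dimension less than $2^{cn}$.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no condition on intervals that can be tested in polynomial time characterizes Jordan recoverability. Unless $\mathrm{NP}=\mathrm{coNP}$, the property does not even admit short certificates. The second statement is unconditional, and it excludes any criterion that only inspects objects of subexponential dimension. Since $\KK\An$ is gentle, the same conclusions hold for gentle algebras. They also hold for every other choice of orientations in type $A$ (Remark \ref{orient}).

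An exact criterion does exist, and it applies to every algebra. Let $X_1,\dots,X_r$ be pairwise non-isomorphic indecomposable representations of $\mathcal{Q}$, and put $T=\bigoplus_i X_i$. Let $e_i\in\End(T)$ be the projection onto $X_i$, and let $(f_j)$ be a basis of the radical of $\End(T)$. With indeterminates $x_i$ and $y_j$, set
\[\Phi=\sum_i x_ie_i+\sum_j y_jf_j.\]
For $q\in Q_0$ and $0\leqslant k\leqslant\dim T_q$, let $\Sigma_{q,k}\subset\NN^r$ be the finite set of exponents of $x$ that occur in the minors of size $\dim T_q-k$ of $\Phi_q$.

\begin{theorem}\label{2ndmain}
For $w\in\NN^r$, the tuple $(\lambda^q)_{q\in Q_0}=\GenJF(\bigoplus_i X_i^{w_i})$ is given by
\[\sum_{j>k}\lambda^q_j=\min_{\sigma\in\Sigma_{q,k}}\langle\sigma,w\rangle\qquad(q\in Q_0,\ 0\leqslant k\leqslant\dim T_q).\]
Hence $\mathsf{add}(T)$ is Jordan recoverable if and only if the right-hand sides define an injective map on $\mathbb{R}^r_{\geqslant0}$. This is decided by finitely many linear programs.
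\end{theorem}

An arbitrary subcategory is Jordan recoverable exactly when all its subcategories of the form $\mathsf{add}(T)$ are. So Theorem \ref{2ndmain} answers the question above in general, while Theorem \ref{main} shows that no efficient answer should be expected.

Our last result concerns the canonical notion. Write $\nu(X)$ for the number of indecomposable summands of $X$, counted with multiplicity. Let
\[\chi_Q(d)=\sum_{q\in Q_0}d_q^2-\sum_{\alpha\in Q_1}d_{s(\alpha)}d_{t(\alpha)}\]
be the Tits form. The \new{columns} of a tuple of partitions $\ul=(\lambda^q)_{q\in Q_0}$ are the nonzero vectors among $d^{(p)}=(\#\{j\mid\lambda^q_j\geqslant p\})_{q\in Q_0}$, for $p\geqslant1$. We put $\chi_Q(\ul)=\sum_p\chi_Q(d^{(p)})$.

\begin{theorem}\label{3rdmain}
Let $Q$ be a finite acyclic quiver.
\begin{itemize}
\item[$(i)$] Every representation $X$ satisfies $\chi_Q(\GenJF(X))\leqslant\nu(X)$. A subcategory of $\rep(Q)$ is canonically Jordan recoverable if and only if equality holds for all its objects.
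\item[$(ii)$] Assume that $Q$ is Dynkin, and let $\theta$ be a real linear form with $\theta(\beta)\leqslant1$ for every positive root $\beta$. Then the indecomposables $X$ with $\theta(\vdim X)=1$ generate a canonically Jordan recoverable subcategory $\CC_\theta$. Taking the columns of $\GenJF$ gives a bijection from the isomorphism classes in $\CC_\theta$ to the finite sequences $d^{(1)}\geqslant d^{(2)}\geqslant\cdots$ in the set
\[\mathscr{D}_\theta=\{d\in\NN^{Q_0}\setminus\{0\}\mid\chi_Q(d)=\theta(d)\},\]
ordered coordinatewise.
\end{itemize}
\end{theorem}

Both parts of Theorem \ref{known} follow in a few lines (Remark \ref{recover}). Part $(ii)$ above also applies to $E_8$, which has no minuscule vertex.

Let us credit two classical ideas that we use. Reading generic Jordan types off minors is the method of E.~Gansner and M.~Saks for incidence algebras \cite{Gan81,BF01}. Counting pairs formed by a representation and an endomorphism in two ways, as we do for Theorem \ref{3rdmain}, underlies J.~Hua's formula for Kac polynomials \cite{Hua00}.

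\section{Background}

\subsection{Generic Jordan form data and recoverability}

Write $\NEnd(X)$ for the set of nilpotent endomorphisms of $X$. For $N\in\NEnd(X)$, let $\mathsf{JF}(N)$ be the tuple of the Jordan types of the maps $N_q$. We compare such tuples by the dominance order at each vertex.

\begin{theorem}[{\cite[Section 2.2]{GPT23}}]\label{GPT}
The variety $\NEnd(X)$ is irreducible. The function $\mathsf{JF}$ has a maximum on it, which is attained on a dense open set.
\end{theorem}

This maximum is $\GenJF(X)$. Given a tuple of partitions $\ul$, fix vector spaces $V_q$ with nilpotent endomorphisms $N_q$ of type $\lambda^q$. Let $\rep(\mathcal{Q},\ul)$ be the variety of representations of $\mathcal{Q}$ on the spaces $V_q$ for which $(N_q)$ is an endomorphism.

\begin{definition}
A subcategory $\CC$ is \new{Jordan recoverable} if two objects of $\CC$ with the same generic Jordan form data are isomorphic. It is \new{canonically Jordan recoverable} if, for each $X\in\CC$, the points of some dense open subset of $\rep(\mathcal{Q},\GenJF(X))$ are all isomorphic to $X$.
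\end{definition}

Since two dense open sets meet, the second property implies the first.

\subsection{Arcs and Greene--Kleitman partitions}

Let $P$ be a finite poset with weights $w:P\to\NN$. The weight of a subset is the sum of the weights of its elements. Let $L_k(P,w)$ be the largest weight of a union of $k$ chains, where empty chains are allowed. The differences $L_k-L_{k-1}$ form a partition $\lambda(P,w)$. This is Greene's theorem \cite{Gre76}, applied after replacing each element $a$ by a chain with $w(a)$ elements.

We write $x_+=\max(x,0)$, and we denote by $\lambda\cup\mu$ the partition formed by the parts of $\lambda$ and $\mu$ together. Two properties follow directly from the definition.
\begin{itemize}
\item[$\bullet$] If $P=P'\sqcup P''$ and no element of $P'$ is comparable with an element of $P''$, then $\lambda(P,w)=\lambda(P',w)\cup\lambda(P'',w)$.
\item[$\bullet$] For $\ell\geqslant0$, put $E_\ell(P,w)=\sum_k(\lambda_k(P,w)-\ell)_+$. This equals $\max_k(L_k-k\ell)$, so
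\begin{equation}\label{excess}
E_\ell(P,w)=\max_{\mathcal{F}}\sum_{C\in\mathcal{F}}(w(C)-\ell),
\end{equation}
where $\mathcal{F}$ runs over the families of pairwise disjoint chains.
\end{itemize}

We encode representations of $\An$ as follows. Place \new{nodes} $0,1,\dots,n$ on a line, so that the vertex $q$ lies between the nodes $q-1$ and $q$. An \new{arc} is a pair of nodes $(i,j)$ with $i<j$. It \new{covers} the vertices $i+1,\dots,j$, and it stands for the indecomposable $X_{[i+1,j]}$.

A set of arcs $\JJ$ generates a subcategory $\Cat(\JJ)$. Its objects $X(w)$ are indexed, up to isomorphism, by the multiplicities $w:\JJ\to\NN$. We order arcs by
\[(i,j)\preceq(k,l)\iff i\leqslant k\text{ and }j\leqslant l.\]
So two arcs are incomparable exactly when one is \new{nested} in the other, that is, when it starts strictly later and ends strictly earlier. Let $\JJ_q$ be the poset of the arcs of $\JJ$ that cover $q$.

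\begin{theorem}[{\cite[Section 3]{Deq23}, after \cite{Gan81}}]\label{GK}
For every $w:\JJ\to\NN$ and every vertex $q$, we have $\GenJF(X(w))^q=\lambda(\JJ_q,w)$.
\end{theorem}

Finally, we view $\JJ$ as a directed graph on the nodes. A \new{circulation} is a function on $\JJ$ whose sum over the arcs starting at a node equals its sum over the arcs ending there, for every node. Comparing consecutive vertices shows that the circulations are exactly the linear relations between the dimension vectors of the arcs.

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}

We will make two objects with the same generic Jordan form data simulate a computation. Let us first describe the computations.

\begin{definition}
A \new{program} is a finite sequence of instructions acting on registers, which hold values in $\NN$. At the start there is only one register, the \new{input register}. The instructions are:
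\begin{itemize}
\item[$\bullet$] $\iguess(x,y)$: create a register $x$, with any value between $0$ and the value of the existing register $y$;
\item[$\bullet$] $\isub(x,y)$, for two distinct existing registers: replace the value of $x$ by $(x-y)_+$;
\item[$\bullet$] $\itest(x)$: fail unless $x=0$, then delete $x$;
\item[$\bullet$] $\idrop(x)$: delete $x$.
\end{itemize}
We require that every register is eventually deleted, and that the input register is deleted by a test. The program \new{accepts} $u\in\NN$ if some run with input value $u$ does not fail.
\end{definition}

The main step is the following statement.

\begin{prop}\label{simul}
From a program $\Pi$ with $k$ instructions, one can construct in polynomial time an integer $n\leqslant11k+4$ and a set of arcs $\JJ$ on the nodes $0,\dots,n$ such that:
\begin{itemize}
\item[$(a)$] the circulations of $\JJ$ form a space of dimension one;
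\item[$(b)$] if $\Pi$ accepts a positive integer, then $\Cat(\JJ)$ is not Jordan recoverable;
\item[$(c)$] if two non-isomorphic objects $X,X'\in\Cat(\JJ)$ have the same generic Jordan form data, then $\Pi$ accepts an integer $u$ with $1\leqslant u\leqslant\dim X$.
\end{itemize}
\end{prop}

We build $\JJ$ from left to right. It will contain a directed path from node $1$ to node $n$, called the \new{rail}, and one directed path for each register. The arcs of the latter paths are the \new{data arcs}. We \new{open} a data arc when we choose its start, and we \new{close} it when we choose its end. Between two steps of the construction, each existing register has exactly one open arc. To \new{relay} a register at a node is to close its arc there and open a new one there.

We start with the nodes $0,1,2,3$, the arcs $c=(0,2)$ and $e=(1,2)$, and the rail arc $(1,3)$. At node $2$ we open the first arc $v_0$ of the input register. We then append \new{blocks}. A block is a new rail arc, starting at the last node, with at most two new nodes in its interior. There are five kinds of blocks:
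\begin{itemize}
\item[$\bullet$] $\mathsf{R}(x)$ has one interior node, where $x$ is relayed;
\item[$\bullet$] $\mathsf{S}(x,y)$ has two interior nodes; $x$ is relayed at the first and $y$ at the second;
\item[$\bullet$] $\mathsf{G}(x,y)$ has two interior nodes; $y$ is relayed at the first, and the first arc of $x$ is opened at the second;
\item[$\bullet$] $\mathsf{Z}(x)$ has one interior node, where the arc of $x$ is closed;
\item[$\bullet$] $\mathsf{D}(x)$ has no interior node, and the arc of $x$ is closed at the right end of the block.
\end{itemize}
Each instruction is translated into a word of blocks, read from left to right:
\begin{align*}
\isub(x,y)&\longmapsto\mathsf{R}(y)\,\mathsf{R}(x)\,\mathsf{S}(x,y)\,\mathsf{R}(x)\,\mathsf{R}(y), & \itest(x)&\longmapsto\mathsf{Z}(x),\\
\iguess(x,y)&\longmapsto\mathsf{G}(x,y)\,\mathsf{R}(x)\,\mathsf{R}(y), & \idrop(x)&\longmapsto\mathsf{D}(x).
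\end{align*}
Here is the word for $\isub(x,y)$, with the rail drawn below the line. The arcs of the other registers pass over the whole picture.
\begin{center}
\begin{tikzpicture}[scale=0.85]
\foreach \i in {0,...,11} {\fill (\i,0) circle (1.7pt);}
\draw[very thick] (0,0) to[bend right=35] node[below]{$\mathsf{R}(y)$} (2,0);
\draw[very thick] (2,0) to[bend right=35] node[below]{$\mathsf{R}(x)$} (4,0);
\draw[very thick] (4,0) to[bend right=25] node[below]{$\mathsf{S}(x,y)$} (7,0);
\draw[very thick] (7,0) to[bend right=35] node[below]{$\mathsf{R}(x)$} (9,0);
\draw[very thick] (9,0) to[bend right=35] node[below]{$\mathsf{R}(y)$} (11,0);
\draw (-0.5,0.7) node[left]{$y$} to[out=0,in=120] (1,0);
\draw (-0.5,1.4) node[left]{$x$} to[out=0,in=120] (3,0);
\draw (1,0) to[bend left=65] node[above]{$y$} (6,0);
\draw (3,0) to[bend left=55] node[above]{$x$} (5,0);
\draw (5,0) to[bend left=60] node[above]{$x$} (8,0);
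\draw (6,0) to[bend left=65] node[above]{$y$} (10,0);
\draw (8,0) to[out=60,in=180] (11.5,1.4) node[right]{$x$};
\draw (10,0) to[out=60,in=180] (11.5,0.7) node[right]{$y$};
\end{tikzpicture}
\end{center}
After the last block, call the last node $n-1$. We add the rail arc $(n-1,n)$ and the arc $b=(0,n)$. This completes $\JJ$. Each word adds at most $11$ nodes, so $n\leqslant11k+4$.

Let $a_q$ be the rail arc that covers the vertex $q\geqslant2$. For $3\leqslant q\leqslant n-1$, put $P_q=\JJ_q\setminus\{b\}$. This poset consists of $a_q$ and of data arcs, and all its elements are nested in $b$. A data arc of $P_q$ is \new{exposed} if it is comparable with $a_q$. Given weights $w$, let $h_q$ be the largest weight of a chain of exposed arcs in $P_q$.

The only data arc of $P_3$ is $v_0$, which is exposed, so $h_3=w(v_0)$. We say that the weights of the data arcs are \new{balanced} if $h_q$ is constant on the vertices of each block.

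\begin{lemma}\label{structure}
The set $\JJ$ has the following properties.
\begin{itemize}
\item[$(a)$] Its circulations are the multiples of the function $z$ equal to $1$ on $c$ and on the rail arcs, to $-1$ on $b$ and $e$, and to $0$ on the data arcs.
\item[$(b)$] For $4\leqslant q\leqslant n-1$, at most one data arc $v$ starts at node $q-1$, and it is exposed in $P_q$. Either $v$ is comparable with every exposed arc of $P_q$, or it is comparable with no other data arc of $P_q$.
\item[$(c)$] The balanced weights correspond to the runs of $\Pi$ that do not fail. The input value of the run is $w(v_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The rail and the arcs $b,c,e$ form a cycle in the underlying graph. The paths of the registers have no node in common. The path of the input register meets the cycle only at node $2$, since it ends in a block $\mathsf{Z}$. Any other path starts at an interior node of a block, so it can meet the cycle only at its last node. Hence there is no other cycle, and $(a)$ follows.

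No data arc starts at a node of the rail, and no block closes an arc that it has opened. So the exposed arcs over a vertex of a block are those that this block opens or closes. An arc closed by a block starts earlier and ends earlier than an arc opened by it, so the two are comparable. The surrounding blocks $\mathsf{R}$ determine the remaining relations:
\begin{itemize}
\item[$\bullet$] the arc of $x$ closed by $\mathsf{S}(x,y)$ is nested in the arc of $y$ closed by it;
\item[$\bullet$] the two arcs opened by $\mathsf{S}(x,y)$ are comparable;
\item[$\bullet$] the arc of $x$ opened by $\mathsf{G}(x,y)$ is nested in the new arc of $y$, and in the open arcs of all the other registers.
\end{itemize}
This proves $(b)$: the second alternative holds for the first arc of a guessed register, and the first one holds in all other cases.

Write $x^-$ and $x^+$ for the weights of the arcs of $x$ that a block closes and opens. The relations above give the following table.
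\[\begin{array}{c|c|c}
\text{block}&\text{successive values of }h_q&\text{condition for them to agree}\\ \hline
\mathsf{R}(x)&x^-,\quad x^+&x^+=x^-\\
\mathsf{S}(x,y)&\max(x^-,y^-),\quad y^-+x^+,\quad x^++y^+&x^+=(x^--y^-)_+,\quad y^+=y^-\\
\mathsf{G}(x,y)&y^-,\quad y^+,\quad\max(x^+,y^+)&y^+=y^-,\quad x^+\leqslant y^-\\
\mathsf{Z}(x)&x^-,\quad0&x^-=0\\
\mathsf{D}(x)&x^-&\text{none}
\end{array}\]
We read the weight of the open arc of a register as its current value. The last column then says that each word of blocks performs its instruction. This proves $(c)$.
\end{proof}

Now we compare two objects of $\Cat(\JJ)$ with the same dimension vector. In the next two lemmas, $s\geqslant1$ is an integer, $w$ and $w'=w+sz$ both take values in $\NN$, and
\[\ell=w'(b)=w(b)-s.\]
On $P_q$, the weights $w$ and $w'$ differ only at $a_q$.

\begin{lemma}\label{collision}
We have $\GenJF(X(w))=\GenJF(X(w'))$ if and only if
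\begin{equation}\label{force}
w(e)+w(a_3)\leqslant\ell
\end{equation}
and, for all $3\leqslant q\leqslant n-1$,
\begin{equation}\label{swap}
\lambda(P_q,w)\cup(\ell+s)=\lambda(P_q,w')\cup(\ell).
\end{equation}
\end{lemma}

\begin{proof}
We apply Theorem \ref{GK} at each vertex. The two partitions always have the same size. The posets $\JJ_1$ and $\JJ_n$ are chains, so they impose no condition.

In $\JJ_2=\{c,b,e,a_3\}$, the arc $c$ is the minimum, we have $e\preceq a_3$, and $b$ is incomparable with both $e$ and $a_3$. Put $y=w(e)+w(a_3)=w'(e)+w'(a_3)$. The two partitions have at most two parts, and their second parts are $\min(\ell+s,y)$ and $\min(\ell,y)$. These agree exactly when $y\leqslant\ell$.

At the other vertices, $b$ is incomparable with all of $P_q$. This gives \eqref{swap}.
\end{proof}

A priori, the part of $\lambda(P_q,w)$ that grows in \eqref{swap} could be any part. The next lemma shows that it is always the largest one.

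\begin{lemma}\label{firstrow}
If \eqref{swap} holds for all $3\leqslant q\leqslant n-1$, then $w(a_q)+h_q=\ell$ for all these $q$. In particular, $w$ is balanced.
\end{lemma}

\begin{proof}
Let $A_q=w(a_q)+h_q$, which is the largest $w$-weight of a chain of $P_q$ through $a_q$. Let $H_q$ be the largest weight of a chain of data arcs in $P_q$. Comparing the largest parts in \eqref{swap}, we get
\[\max(A_q,H_q,\ell+s)=\max(A_q+s,H_q,\ell).\]
Suppose that
\begin{equation}\label{ind}
H_q\leqslant\max(A_q,\ell).
\end{equation}
Then $\max(A_q,\ell+s)=\max(A_q+s,\ell)$. This forces $A_q=\ell$, and therefore $H_q\leqslant\ell$. So it is enough to prove \eqref{ind}, which we do by induction on $q$. It holds for $q=3$, as $H_3=h_3$.

Let $q\geqslant4$. By induction $H_{q-1}\leqslant\ell$. Assume for a contradiction that $H_q>\max(A_q,\ell)$. A data arc of $P_q$ either belongs to $P_{q-1}$ or starts at node $q-1$. Hence some data arc $v$ starts at node $q-1$, and every chain of data arcs of $P_q$ avoiding $v$ has weight at most $\ell$. In particular, a chain of data arcs of weight $H_q$ contains $v$, and $H_q\leqslant\ell+w(v)$.

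If $v$ is comparable with no other data arc of $P_q$, then $H_q=w(v)\leqslant A_q$, which is absurd. So, by Lemma \ref{structure}$(b)$, the arc $v$ can be added to any chain through $a_q$. Let $A^\circ$ be the largest $w$-weight of a chain through $a_q$ that avoids $v$. Then
\[A^\circ+w(v)=A_q<H_q\leqslant\ell+w(v),\]
so $A^\circ<\ell$.

We now apply \eqref{excess}. For $w$, every chain avoiding $v$ has weight at most $\ell$, and the heaviest chain has weight $H_q$. Thus $E_\ell(P_q,w)=H_q-\ell>0$.

For $w'$, consider a family of disjoint chains. The chains containing neither $a_q$ nor $v$ contribute at most $0$ to the sum in \eqref{excess}. There are two cases.
\begin{itemize}
\item[$\bullet$] If one chain contains both $a_q$ and $v$, it contributes at most $A_q+s-\ell$, which is less than $H_q-\ell+s$.
\item[$\bullet$] Otherwise, a chain through $v$ contributes at most $H_q-\ell$, and a chain through $a_q$ contributes at most $A^\circ+s-\ell<s$.
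\end{itemize}
Either way, we obtain $E_\ell(P_q,w')<E_\ell(P_q,w)+s$. But summing $(\,\cdot\,-\ell)_+$ over the parts in \eqref{swap} gives $E_\ell(P_q,w')=E_\ell(P_q,w)+s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simul}]
Point $(a)$ is Lemma \ref{structure}$(a)$.

Let us prove $(c)$. The objects $X$ and $X'$ have the same dimension vector. Up to exchanging them, they are $X(w)$ and $X(w+sz)$ for some integer $s\geqslant1$. By Lemmas \ref{collision} and \ref{firstrow}, the weights $w$ are balanced. So $\Pi$ accepts $u=w(v_0)$, and clearly $u\leqslant\dim X$. Lemma \ref{firstrow} at $q=3$ and inequality \eqref{force} give
\[u=\ell-w(a_3)\geqslant w(e)=w'(e)+s\geqslant1.\]

Let us prove $(b)$. Take balanced weights on the data arcs with $w(v_0)\geqslant1$. Let $W$ be their sum, and let $\ell=2W$. Put
\[w(a_q)=\ell-h_q\quad(3\leqslant q\leqslant n-1),\qquad w(b)=\ell+1,\qquad w(e)=1,\]
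and $w(c)=w(a_n)=0$. This is well defined because the weights are balanced. The function $w'=w+z$ is nonnegative, and \eqref{force} holds because $h_3\geqslant1$.

Since $w(a_q)\geqslant W$, for each $k\geqslant1$ some heaviest union of $k$ chains of $P_q$ contains $a_q$. Therefore $L_1(P_q,w)=\ell$ and $L_k(P_q,w')=L_k(P_q,w)+1$ for all $k\geqslant1$. So the first part of the partition goes from $\ell$ to $\ell+1$, and the other parts do not change. This is \eqref{swap} with $s=1$, and Lemma \ref{collision} concludes.
\end{proof}

It remains to write the programs that we need.

\begin{lemma}\label{programs}\leavevmode
\begin{itemize}
\item[$(a)$] From a Boolean formula in conjunctive normal form, one can construct in polynomial time a program that accepts a positive integer if and only if the formula is satisfiable.
\item[$(b)$] For each $k\geqslant1$, there is a program with $10k+1$ instructions that accepts exactly the multiples of $2^k$.
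\end{itemize}
\end{lemma}

\begin{proof}
Let $\icopy(y,u)$ stand for the sequence
\[\iguess(y,u),\quad\iguess(u',y),\quad\isub(u,u'),\quad\itest(u),\]
after which we rename $u'$ as $u$. It succeeds exactly when the chosen values satisfy $u\leqslant u'\leqslant y\leqslant u$. So its effect is to keep the value of $u$ and to create a register $y$ with the same value.

For $(a)$, we may assume that there is at least one clause. Call the input register $u$. For each Boolean variable $\xi_i$, execute
\[\iguess(p,u),\ \iguess(f_i,u),\ \iguess(t_i,p),\ \isub(t_i,f_i),\ \isub(f_i,p),\ \idrop(p).\]
If $t_i>0$ at the end, then $p$ was larger than the guessed value of $f_i$, so $f_i=0$ at the end. Both outcomes $(t_i,f_i)=(u,0)$ and $(t_i,f_i)=(0,u)$ are possible. We attach $t_i$ to the literal $\xi_i$, and $f_i$ to its negation.

For each clause, execute $\icopy(y,u)$, then $\isub(y,x)$ for the register $x$ of each of its literals, then $\itest(y)$. Finally, drop all remaining registers. Note that the input register is deleted by the test in the first copy.

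A satisfying assignment gives a successful run with input $1$. Conversely, in a successful run with positive input, each clause has a literal whose register is positive. Declaring $\xi_i$ true exactly when $t_i>0$ then satisfies the formula.

For $(b)$, consider the sequence
\begin{gather*}
\iguess(x,u),\quad\isub(u,x),\quad\icopy(y,x),\\
\isub(y,u),\quad\itest(y),\quad\isub(u,x),\quad\itest(u),
\end{gather*}
after which we rename $x$ as $u$. It has ten instructions. If $u_0$ is the initial value of $u$, the last two tests say that $x\leqslant u_0-x$ and $u_0-x\leqslant x$. So the sequence can succeed only when $u_0$ is even, and its effect is then to halve $u$. We repeat it $k$ times and drop $u$.
\end{proof}

\begin{lemma}\label{inNP}
The problem of Theorem \ref{main} belongs to $\mathrm{coNP}$.
\end{lemma}

\begin{proof}
Let $r=\#\JJ$. The numbers $L_k(\JJ_q,w)$ can be computed by minimum cost flows, in time polynomial in $r$ and in the binary length of $w$ (see \cite{Fra80}). So we only need to show the following: if two distinct weightings $w,w'$ give the same generic Jordan form data, then two distinct weightings of polynomial binary length do so as well.

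Up to exchanging $w$ and $w'$, choose an arc $a$ with $w(a)>w'(a)$. For each $q$ and each $k\leqslant r$, fix unions of $k$ chains $U_{q,k}$ and $U'_{q,k}$ in $\JJ_q$ that are heaviest for $w$ and $w'$ respectively. Consider the polyhedron of pairs of nonnegative real weightings $(v,v')$ defined by
\begin{gather*}
v(U_{q,k})\geqslant v(U),\qquad v'(U'_{q,k})\geqslant v'(U),\\
v(U_{q,k})=v'(U'_{q,k}),\qquad v(a)\geqslant v'(a)+1,
\end{gather*}
for all $q$, all $k\leqslant r$, and all unions $U$ of $k$ chains in $\JJ_q$. It contains $(w,w')$ and it contains no line, so it has a vertex. All coefficients lie in $\{0,\pm1\}$. By Cramer's rule, a positive integer multiple of this vertex has integer coordinates bounded by $(2r)!$. This multiple still lies in the polyhedron, and it is the desired pair.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{programs}$(a)$ and Proposition \ref{simul}, a formula in conjunctive normal form yields, in polynomial time, a set $\JJ$ such that $\Cat(\JJ)$ is Jordan recoverable exactly when the formula is unsatisfiable. The dimension vectors of $\JJ$ satisfy only one relation, up to scalars. Unsatisfiability is $\mathrm{coNP}$-complete \cite{Coo71}, so Lemma \ref{inNP} completes the proof of the first statement.

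Now apply Proposition \ref{simul} to the program of Lemma \ref{programs}$(b)$. We get a subcategory on at most $110k+15$ vertices which is not Jordan recoverable, and in which $\GenJF$ distinguishes the objects of dimension less than $2^k$. Extending by zero, we may view it in $\rep(\An)$ for any $n\geqslant110k+15$. This proves the second statement.
\end{proof}

\begin{remark}\label{orient}
Any quiver of type $A_{2n-1}$ has $n-1$ arrows pointing in the same direction. Placing identity maps on all the other arrows embeds $\rep(\An)$ as a full subcategory of its representations, and only repeats some of the partitions in $\GenJF$. So the hardness and the exponential bound hold whichever orientation is prescribed for each number of vertices.
\end{remark}

\subsection{Proof of Theorem \ref{2ndmain}}

Fix $w\in\NN^r$ and $X=\bigoplus_iX_i^{w_i}$. Let $\mathcal{O}=\KK[[t]]$, and let $\mathfrak{r}$ be the radical of $\End(T)$. We say that an endomorphism of $T\otimes\mathcal{O}$ is \new{of type $w$} if it has the form
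\[\phi=\sum_ic_it^{w_i}e_i+\rho,\qquad c_i\in\KK\setminus\{0\},\quad\rho\in\mathfrak{r}\otimes\mathcal{O}.\]
Its cokernel is a representation of $\mathcal{Q}$, on which $t$ acts as an endomorphism.

\begin{lemma}\label{presentation}\leavevmode
\begin{itemize}
\item[$(a)$] If $\phi$ is of type $w$, then its cokernel is isomorphic to $X$, and $t$ acts nilpotently on it.
\item[$(b)$] For all $N$ in a dense open subset of $\NEnd(X)$, the pair $(X,N)$ is isomorphic to $(\operatorname{Coker}\phi,t)$ for some $\phi$ of type $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U=\bigoplus_iX_i\otimes\langle1,t,\dots,t^{w_i-1}\rangle$. This is a subrepresentation of $T\otimes\mathcal{O}$ isomorphic to $X$. Consider the map
\[U\oplus(T\otimes\mathcal{O})\longrightarrow T\otimes\mathcal{O},\qquad(u,v)\longmapsto u+\phi(v).\]
The subspaces $\mathfrak{r}^jT$ are stable under the $e_i$. They induce finite filtrations on both sides, which the map respects. On the graded pieces $\rho$ acts by zero, so the map is bijective there, by division by $t^{w_i}$. Hence it is bijective, and $\operatorname{Coker}\phi\cong U$. Finally, $t$ acts nilpotently on any finite-dimensional $\mathcal{O}$-module. This proves $(a)$.

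For $(b)$, recall that $\End(X)$ is the direct sum of its radical $\mathfrak{r}_X$ and of the subalgebra $\prod_i\mathrm{Mat}_{w_i}(\KK)$. Let $N$ be such that its component in each $\mathrm{Mat}_{w_i}(\KK)$ is nilpotent with a single Jordan block. These $N$ form a nonempty open subset of the irreducible variety $\NEnd(X)$.

The pair $(X,N)$ is the cokernel of $t-N$ on $X\otimes\mathcal{O}$. Multiply $t-N$ on both sides by invertible elements of $\prod_i\mathrm{Mat}_{w_i}(\mathcal{O})$, so that modulo $\mathfrak{r}_X\otimes\mathcal{O}$ it becomes $\operatorname{diag}(1,\dots,1,t^{w_i})$ in each factor.

Write $X=X'\oplus T'$, where $T'$ consists of the last copy of each $X_i$ with $w_i>0$. The diagonal block on $X'\otimes\mathcal{O}$ is the identity plus a nilpotent element, so it is invertible. The off-diagonal blocks lie in $\mathfrak{r}_X\otimes\mathcal{O}$. Row and column operations therefore remove $X'$ without changing the cokernel. They leave an endomorphism of $T'\otimes\mathcal{O}$ equal to $\sum_{w_i>0}t^{w_i}e_i$ modulo the radical. Adding the identity of $X_i\otimes\mathcal{O}$ for each $i$ with $w_i=0$, we obtain $\phi$.
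\end{proof}

\begin{proof}[Proof of Theorem \ref{2ndmain}]
Put $\mu_{q,k}=\min_{\sigma\in\Sigma_{q,k}}\langle\sigma,w\rangle$. The set $\Sigma_{q,k}$ is not empty, as one sees by setting $y=0$. Let $\phi$ be of type $w$, and let $\kappa^q$ be the Jordan type of $t$ on the cokernel of $\phi_q$. By the Smith normal form, $\sum_{j>k}\kappa^q_j$ is the least valuation of a minor of size $\dim T_q-k$ of $\phi_q$.

These minors are obtained from those of $\Phi_q$ by substituting $c_it^{w_i}$ for $x_i$, and elements of $\mathcal{O}$ for the $y_j$. So $\sum_{j>k}\kappa^q_j\geqslant\mu_{q,k}$. By Lemma \ref{presentation}$(b)$, we deduce that $\sum_{j>k}\lambda^q_j\geqslant\mu_{q,k}$.

Now take the $y_j$ in $\KK$. In one of the minors, the coefficient of $t^{\mu_{q,k}}$ is a nonzero polynomial in the $c_i$ and the $y_j$. So $\sum_{j>k}\kappa^q_j=\mu_{q,k}$ for a suitable $\phi$. By Lemma \ref{presentation}$(a)$ and Theorem \ref{GPT}, the partition $\lambda^q$ dominates $\kappa^q$. Hence $\sum_{j>k}\lambda^q_j\leqslant\mu_{q,k}$, and the formula is proved.

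The map $F(w)=(\mu_{q,k})_{q,k}$ carries the same information as $\GenJF$. It is linear, with integer coefficients, on each of finitely many rational cones that cover $\mathbb{R}^r_{\geqslant0}$. It fails to be injective exactly when, for some index $i$ and some pair of these cones, the linear system $F(w)=F(w')$, $w_i\geqslant w'_i+1$ has a solution with $w$ in the first cone and $w'$ in the second. Such a system has a rational solution if it has a real one, and then an integer solution by scaling. This gives the remaining statements.
\end{proof}

\subsection{Proof of Theorem \ref{3rdmain}}

Let $X$ be a representation of $Q$, and let $\ul$ be a tuple of partitions with $|\lambda^q|=\dim X_q$. Put $G=\prod_q\mathrm{GL}(X_q)$ and $g=\dim G$. Consider the $G$-variety of pairs $(Y,N)$, where $Y$ is a representation of $Q$ on the spaces $X_q$ and $N\in\NEnd(Y)$. It contains the locally closed subsets
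\[\mathcal{V}_X=\{(Y,N)\mid Y\cong X\},\qquad\mathcal{V}_{\ul}=\{(Y,N)\mid\mathsf{JF}(N)=\ul\}.\]

\begin{lemma}\label{dim}
The varieties $\mathcal{V}_X$ and $\mathcal{V}_{\ul}$ are irreducible, of dimensions $g-\nu(X)$ and $g-\chi_Q(\ul)$ respectively. Their intersection is dense in $\mathcal{V}_X$ if and only if $\ul=\GenJF(X)$. It is dense in $\mathcal{V}_{\ul}$ if and only if the points of a dense open subset of $\rep(Q,\ul)$ are isomorphic to $X$.
\end{lemma}

\begin{proof}
The variety $\mathcal{V}_X$ is the image of $G\times\NEnd(X)$, so it is irreducible. It maps onto the orbit of $X$, which has dimension $g-\dim\End(X)$, with fibres isomorphic to $\NEnd(X)$. An endomorphism is nilpotent exactly when its image modulo the radical is, and nilpotent matrices have codimension $w$ in $\mathrm{Mat}_w(\KK)$. So $\NEnd(X)$ has codimension $\nu(X)$ in $\End(X)$. This gives the first dimension.

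As there are no relations, $\rep(Q,\ul)$ is a vector space, and $\mathcal{V}_{\ul}$ is irreducible in the same way. The linear maps intertwining two nilpotent operators of types $\lambda^q$ and $\lambda^{q'}$ form a space of dimension
\[\sum_{j,k}\min(\lambda^q_j,\lambda^{q'}_k)=\sum_pd^{(p)}_qd^{(p)}_{q'}.\]
So the conjugacy class of type $\ul$ has dimension $g-\sum_p\sum_q(d^{(p)}_q)^2$. The variety $\mathcal{V}_{\ul}$ maps onto it, with fibres $\rep(Q,\ul)$ of dimension $\sum_p\sum_\alpha d^{(p)}_{s(\alpha)}d^{(p)}_{t(\alpha)}$. This gives the second dimension.

The intersection is locally closed and $G$-stable, and both maps above are $G$-equivariant maps onto a single orbit. So the intersection has full dimension in $\mathcal{V}_X$, or in $\mathcal{V}_{\ul}$, exactly when it has full dimension in the corresponding fibre. The last two statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3rdmain}]
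Let $\ul=\GenJF(X)$. Then $\mathcal{V}_X\cap\mathcal{V}_{\ul}$ has dimension $g-\nu(X)$, and it lies in the irreducible variety $\mathcal{V}_{\ul}$ of dimension $g-\chi_Q(\ul)$. So $\chi_Q(\ul)\leqslant\nu(X)$, with equality exactly when the intersection is dense in $\mathcal{V}_{\ul}$. By Lemma \ref{dim}, this proves $(i)$.

Now let $Q$ be Dynkin. By Gabriel's theorem, there are finitely many indecomposables, and their dimension vectors are the positive roots. So any representation $Y$ satisfies $\theta(\vdim Y)\leqslant\nu(Y)$, with equality exactly when $Y\in\CC_\theta$. Moreover, for any $\ul$, there is some $Y$ such that $\mathcal{V}_Y\cap\mathcal{V}_{\ul}$ is dense in $\mathcal{V}_{\ul}$. Comparing dimensions, we get
\begin{equation}\label{theta}
\sum_p\theta(d^{(p)})=\theta(\vdim Y)\leqslant\nu(Y)\leqslant\chi_Q(\ul).
\end{equation}
For a tuple with a single column, this says that $\theta(d)\leqslant\chi_Q(d)$ for all $d\in\NN^{Q_0}$.

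Let $X\in\CC_\theta$, and let $d^{(p)}$ be the columns of $\GenJF(X)$. By $(i)$,
\[\nu(X)=\sum_p\theta(d^{(p)})\leqslant\sum_p\chi_Q(d^{(p)})\leqslant\nu(X).\]
Equality holds throughout. So all the columns lie in $\mathscr{D}_\theta$, and $\CC_\theta$ is canonically Jordan recoverable. In particular, our map is well defined and injective.

Conversely, a finite weakly decreasing sequence in $\mathscr{D}_\theta$ is the sequence of columns of a unique tuple $\ul$. For this tuple, equality holds throughout \eqref{theta}. Thus $Y\in\CC_\theta$ and $\dim\mathcal{V}_Y=\dim\mathcal{V}_{\ul}$. The intersection is then dense in $\mathcal{V}_Y$ as well, so $\GenJF(Y)=\ul$ by Lemma \ref{dim}.
\end{proof}

\begin{remark}\label{recover}
Let $m$ be any vertex of a Dynkin quiver, and let $c_m$ be the largest dimension of an indecomposable at $m$. Taking $\theta(d)=d_m/c_m$, we see that the indecomposables of dimension $c_m$ at $m$ generate a canonically Jordan recoverable subcategory. The case $c_m=1$ is Theorem \ref{known}$(i)$.

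In type $A$, suppose that no two arcs of $\JJ$ are adjacent, and let $B$ be the set of their starting nodes. There is a linear form $\theta$ with value $\mathbf{1}_B(i)-\mathbf{1}_B(j)$ on each arc $(i,j)$. It is at most $1$ on all arcs, and it equals $1$ on $\JJ$. Conversely, the direct sum $X$ of two adjacent arcs has $\chi_Q(\GenJF(X))=1$ and $\nu(X)=2$. This is Theorem \ref{known}$(ii)$.
\end{remark}

\section{To go further}

We close with some questions that our results leave open.
\begin{itemize}
\item[$\bullet$] \textit{Can one list the canonically Jordan recoverable subcategories in types $D$ and $E$?}
\end{itemize}
By Theorems \ref{2ndmain} and \ref{3rdmain}$(i)$, the property is an explicit piecewise linear identity, which can be decided for any given subcategory. We do not obtain a list. The next example shows that such a list must depend on the orientation, in contrast with type $A$.

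\begin{example}
Let $Q$ be of type $D_4$, with central vertex $0$ and leaves $1,2,3$. Let $A$, $B$ and $C$ be the indecomposables of dimension one at each vertex of $\{0,1\}$, $\{0,3\}$ and $\{0,1,2,3\}$ respectively, and zero elsewhere.

Suppose first that all arrows point to $0$. Then $A$ and $B$ are projective, and both embed in $C$. We get $\GenJF(A\oplus B\oplus C)=((2,1),(2),(1),(2))$, on which $\chi_Q$ takes the value $2<3$. So $\mathsf{add}(A,B,C)$ is not canonically Jordan recoverable. Yet any two of these indecomposables with an extension between them also have a nonzero morphism between them. Hence the homological condition on pairs suggested in \cite[Section 4]{Deq22} does not suffice in type $D$.

Now reverse the arrow between $0$ and $3$. The only nonzero morphisms between distinct members go from $B$ to $A$ and from $B$ to $C$. Put $M=\max(a,c)$ and $\mu=\min(a,c)$. Then
\[\GenJF(A^a\oplus B^b\oplus C^c)=((b+M,\mu),(M,\mu),(c),(b+c)),\]
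on which $\chi_Q$ takes the value $a+b+c$. So $\mathsf{add}(A,B,C)$ is now canonically Jordan recoverable. It lies in no $\CC_\theta$, since the condition on $\theta$ does not involve the orientation.
\end{example}

\begin{itemize}
\item[$\bullet$] \textit{Is Jordan recoverability tractable under additional closure conditions?}
\end{itemize}
The subcategories built for Theorem \ref{main} are not closed under extensions. It would be interesting to know whether the hardness persists for subcategories that are.

\begin{itemize}
\item[$\bullet$] \textit{Are the bijections of Theorem \ref{3rdmain}$(ii)$ computed by local rules?}
\end{itemize}
They are piecewise linear by Theorem \ref{2ndmain}, and they give the identity
\[\sum_{d^{(1)}\geqslant d^{(2)}\geqslant\cdots}\mathbf{x}^{\,d^{(1)}+d^{(2)}+\cdots}=\prod_{\theta(\beta)=1}\frac{1}{1-\mathbf{x}^\beta},\]
where the sum runs over finite sequences in $\mathscr{D}_\theta$ and the product over positive roots. In the minuscule case, the bijection is a composition of toggles \cite{GPT23}. One may look for such a description for every $\theta$.

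\begin{thebibliography}{GPT23}

\bibitem[BF01]{BF01}
T.~Britz and S.~Fomin.
\newblock Finite posets and Ferrers shapes.
\newblock {\em Advances in Mathematics}, 158:86--127, 2001.

\bibitem[Coo71]{Coo71}
S.~A. Cook.
\newblock The complexity of theorem-proving procedures.
\newblock In {\em Proceedings of the Third Annual ACM Symposium on Theory of Computing}, pages 151--158, 1971.

\bibitem[Deq22]{Deq22}
B.~Dequêne.
\newblock Jordan recoverability of some subcategories of modules over gentle algebras.
\newblock {\em arXiv:2205.08164}, 2022.

\bibitem[Deq23]{Deq23}
B.~Dequêne.
\newblock Canonically Jordan recoverable categories for modules over the path algebra of $A_n$ type quivers.
\newblock {\em arXiv:2308.16626}, 2023.

\bibitem[Deq24]{Deq24}
B.~Dequêne.
\newblock An extended generalization of RSK correspondence via $A$ type quiver representations.
\newblock {\em arXiv:2407.13581}, 2024.

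\bibitem[DR25]{DR25}
B.~Dequêne and S.~Roy.
\newblock Exact structures and maximal canonically Jordan recoverable subcategories for modules over type $A$ algebras.
\newblock {\em arXiv:2509.25012}, 2025.

\bibitem[Fra80]{Fra80}
A.~Frank.
\newblock On chain and antichain families of a partially ordered set.
\newblock {\em Journal of Combinatorial Theory, Series B}, 29:176--184, 1980.

\bibitem[Gan81]{Gan81}
E.~R. Gansner.
\newblock Acyclic digraphs, Young tableaux and nilpotent matrices.
\newblock {\em SIAM Journal on Algebraic and Discrete Methods}, 2:429--440, 1981.

\bibitem[GPT23]{GPT23}
A.~Garver, R.~Patrias, and H.~Thomas.
\newblock Minuscule reverse plane partitions via quiver representations.
\newblock {\em Selecta Mathematica}, 29(3):37, 2023.

\bibitem[Gre76]{Gre76}
C.~Greene.
\newblock Some partitions associated with a partially ordered set.
\newblock {\em Journal of Combinatorial Theory, Series A}, 20:69--79, 1976.

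\bibitem[Hua00]{Hua00}
J.~Hua.
\newblock Counting representations of quivers over finite fields.
\newblock {\em Journal of Algebra}, 226:1011--1033, 2000.

\end{thebibliography}

\end{document}
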